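\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\title{Optimal quasimodular moonshine for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Beneish found virtual modules with weight two quasimodular trace functions for $M_{24}$ and for the cyclic groups of prime order. For an arbitrary finite group, we determine exactly which multiples of $E_2$ are graded dimensions of such modules with trivial multipliers. When multipliers like those of $M_{24}$ are allowed, we determine the least multiple away from $2$ and $3$. The proof rests on exact congruences between Eisenstein series and cusp forms at every level. As applications, we give a closed formula for all cyclic groups, show that Beneish's constants are minimal, and find the least $M_{24}$-module without multipliers.
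\end{abstract}
\maketitle

\section{Introduction}

Monstrous moonshine attaches to each element of the monster a modular function which is determined by its invariance group and its behavior at the cusps. The coefficients of these functions turn out to be characters \cite{CN,Bor}. Mathieu moonshine, observed by Eguchi, Ooguri and Tachikawa \cite{EOT} and proved by Gannon \cite{Gan}, is a similar statement about $M_{24}$ and mock modular forms $H_g$ of weight $1/2$.

Beneish \cite{Ben} carried Mathieu moonshine over to integral weight. She obtained a virtual graded $M_{24}$-module whose trace functions $Q_g$ are quasimodular of weight two on $\Gamma_0(|g|)$, with certain multipliers, and whose graded dimension is $-2E_2$. On the subgroup $M_{23}$ the multipliers are trivial, and $Q_g$ differs by a cusp form from $-2E_{2,|g|}$. Here
\[
E_{2,N}(\tau):=\frac{1}{i(N)\varphi(N)}\sum_{d\mid N}\mu(N/d)\,d^2E_2(d\tau),\qquad i(N):=[SL_2(\Z):\Gamma_0(N)].
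\]
For $N$ prime, she used Mazur's Eisenstein congruence \cite{Maz} to obtain a $\Z/N\Z$-module of the same shape, with $2$ replaced by
\begin{equation}\label{prime}
\frac{\operatorname{num}((N^2-1)/24)}{\operatorname{num}((N-1)/12)}=\frac{N+1}{\gcd(N+1,12)}.
\end{equation}

In this paper we decide when modules of this shape exist, for every finite group $G$. Call a virtual graded $G$-module $W=\bigoplus_{n\ge0}W_n$ \emph{$c$-optimal} if its trace functions $f_g:=\sum_n\operatorname{tr}(g\mid W_n)q^n$ have integer coefficients and satisfy
\[
f_g\in -cE_{2,|g|}+S_2(\Gamma_0(|g|))\qquad\text{for all } g\in G.
\]
The possible $c$ form an ideal of $\Z$, which is nonzero because one can clear denominators. The problem is to find its positive generator $c(G)$. Equivalently, we must find how much of the denominator the cusp forms can absorb.

The answer requires some notation. Write $x_p$ for the $p$-part of $x$. For a prime $p$ and a positive integer $m$ prime to $p$, put
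\[
t_p(m):=\gcd\bigl(12,\ \operatorname{lcm}\{\ell+1:\ell\mid m,\ \ell\text{ prime}\}\bigr)_p,\qquad b_p(m):=\frac{i(m)_p}{t_p(m)},
\]
with $t_p(1)=1$. Call $(p,m)$ \emph{elliptic} if $t_p(m)\ne12_p$. This means that $p=2$ and all primes dividing $m$ are $1$ modulo $4$, or that $p=3$ and all are $1$ modulo $3$. For $r\ge1$ put
\[
k_p(m,r):=\begin{dcases}
\max(24_p,\,p^{r-1})&\text{if $m=1$ and $p\le3$},\\
\max(1,\,p^{r-2})&\text{if $(p,m)$ is not elliptic and $b_p(m)=1$},\\
p^{r-1}/b_p(m)&\text{otherwise}.
\end{dcases}
\]
Let $\theta_s:=1$ for $s\le0$, let $\theta_1:=-1/(p^2-1)$, and let $\theta_s:=0$ for $s\ge2$. Finally, let $R(G)$ be the ring of integer-valued virtual characters of $G$, and put $R_p(G):=R(G)\otimes\Z_{(p)}$.

\begin{theorem}\label{main}
A finite group $G$ has a $c$-optimal module if and only if the following hold for every prime $p$ and every $m$ prime to $p$.
\begin{enumerate}
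\item[(A)] If $G$ has an element of order $m$, then $b_p(m)\mid c$.
\item[(B)] If $G$ has an element of order $mp^r$ with $r\ge1$, then some $\lambda\in R_p(G)$ satisfies
\[
\lambda(g)=c\,k_p(m,r)\,\theta_s\qquad\text{whenever } |g|=mp^s\text{ and }0\le s\le r.
\]
\end{enumerate}
\end{theorem}

No modular forms appear in these conditions, so $c(G)$ can be computed from the character table and the orders of the elements. For cyclic groups there is a closed formula.

\begin{theorem}\label{cyclic}
Let $N\ge1$, let $p$ be a prime, and write $N=mp^r$ with $p\nmid m$. Then
\[
c(\Z/N\Z)_p=\begin{dcases}
b_p(m)&\text{if } r\le1,\\
\max\bigl(1,\ p^{r-1}/k_p(m,2)\bigr)&\text{if } r\ge2.
\end{dcases}
\]
In particular, for $N$ prime the constant \eqref{prime} is the least possible.
\end{theorem}

To include all of the $Q_g$ we must allow multipliers. Let $\alpha\colon G\to\frac1{24}\Z/\Z$ be a class function with $\alpha(e)=0$ and $\alpha(g^n)=\gcd(n,|g|)\alpha(g)$ for all $n$. For $\beta\in\frac1{24}\Z/\Z$ with $N\beta=0$, define a character of $\Gamma_0(N)$ by
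\[
\rho_{N,\beta}\begin{pmatrix}*&*\\w&z\end{pmatrix}:=e^{2\pi i\beta wz/N}.
\]
Call $W$ \emph{$c$-optimal for $\alpha$} if each $f_g$ is a weight two quasimodular form on $\Gamma_0(|g|)$ with multiplier $\rho_{|g|,\alpha(g)}$ and integer coefficients, whose constant term is $-c$ at $\infty$ and $0$ at the other cusps. For $\alpha=0$ this is the previous notion. Let $c(G,\alpha)$ be the least positive $c$ that occurs.

For $M_{24}$, let $\alpha_M(g)$ be minus the reciprocal of the shortest cycle length of $g$. The $H_g$ are bounded at the non-infinite cusps \cite{CD}, so Beneish's module is $2$-optimal for $\alpha_M$.

\begin{theorem}\label{twisted}
Let $G$ and $\alpha$ be arbitrary. Let $c_p$ be the least power of $p$ which satisfies \textup{(A)} and \textup{(B)} at $p$ when only the elements with $\alpha(g)=0$ are taken into account. Then $c_p$ divides $c(G,\alpha)$ for every $p$, and $c(G,\alpha)_p=c_p$ for every $p\ge5$.
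\end{theorem}

\begin{Corollary}\label{mathieu}
We have $c(M_{23})=c(M_{24},\alpha_M)=2$ and $c(M_{24})=96$.
\end{Corollary}

Thus the expression ``$-cE_{2,|g|}$ plus a cusp form'' extends from $M_{23}$ to all of $M_{24}$ exactly when $96\mid c$. For $\alpha\ne0$ we obtain only lower bounds at $2$ and $3$. In particular we do not reprove Gannon's theorem, and the existence of the two modules with $c=2$ in the corollary is taken from \cite{Ben}.

We borrow the word ``optimal'', and the problem of finding the least constant, from Cheng, Duncan and Mertens \cite{CDM1,CDM2}. They pose it for mock Jacobi forms, and solve it in weight $2$ and index $1$ for groups of prime order. Modules for all finite groups in weight zero, with poles of unrestricted order, are given in \cite{DGVV}. Vertex algebra constructions related to the $Q_g$ are given for some subgroups of $M_{24}$ in \cite{Ben2}. Our use of Brauer's theorem one prime at a time follows Thompson and Gannon (see \cite{Gan}). Deriving Eisenstein congruences from residues on integral models is an idea of Mazur \cite{Maz}, developed at squarefree level by Ohta \cite{Oht} and Yoo \cite{Yoo}. Here we need the exact modulus at a prime dividing the level to an arbitrary power, including $2$ and $3$.

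Section \ref{S2} collects facts about modular curves, and Section \ref{S3} determines the congruences. Theorems \ref{main} and \ref{twisted} are proved in Sections \ref{S4} and \ref{S5}. Section \ref{S6} treats cyclic groups and Mathieu groups.

\section{Quasimodular forms and modular curves}\label{S2}

Fix a prime $p$ and an integer $m$ prime to $p$. Put $\OO:=\Z_{(p)}$, fix an embedding $\overline\Q\subset\overline\Q_p$, and let $v$ be the valuation with $v(p)=1$. A $q$-series is \emph{integral} if its coefficients lie in $\OO$. Modular functions are understood to be holomorphic on the upper half plane and to have rational coefficients. We write $\langle h,F\rangle$ for the coefficient of $q^0$ in $hF$.

A weight two quasimodular form of level $N$ is a sum $F=a(F)E_2+f$ with $a(F)\in\mathbb C$ and $f\in M_2(\Gamma_0(N))$. Its constant term at the cusp $x=\gamma\infty$, where $\gamma\in SL_2(\Z)$, is $F(x):=a(F)+(f|_2\gamma)(i\infty)$. The form $E_2(d\tau)$ has $a=1/d$, and has constant term $(\gcd(d,w)/d)^2$ at a cusp with denominator $w$. Hence $a(E_{2,N})=1/i(N)$, and $E_{2,N}$ has constant term $1$ at $\infty$ and $0$ at the other cusps of $X_0(N)$.

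Let $e_x$ be the width of $x$. If $f\in M_2(\Gamma_0(N))$ and $h$ is a modular function of level $N$ with no pole except at $\infty$, the residue theorem gives
\begin{equation}\label{res}
\langle h,f\rangle=-\sum_{x\ne\infty}e_x\,h(x)f(x).
\end{equation}
Taking $h=1$ gives $\sum_xe_xF(x)=a(F)i(N)$. So a quasimodular form whose constant terms all vanish is a cusp form.

Now let $N=mp^r$, and let $X$ be the normalization of the projective $j$-line over $\OO$ in the function field of $X_0(N)$. It is normal and proper. We use two standard facts (see \cite[Chapter 10 and Theorem 13.4.7]{KM} and \cite[\S1]{Edi}).
\begin{enumerate}
\item[(X1)] The geometric special fiber has $r+1$ irreducible components. Each passes through every supersingular point, and they meet nowhere else.
\item[(X2)] The completion of $X$ along $\infty$ is given by $\OO[[q]]$, and no other cusp has the same reduction as $\infty$. Let $C$ be the component met by $\infty$. A cusp reduces to a point of $C$ exactly when $p^r$ divides its denominator.
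\end{enumerate}
By (X2), a modular function is integral if and only if it has no pole along $C$.

\begin{Lemma}\label{max}
Let $h$ be an integral modular function of level $N$ whose poles lie at cusps with denominator divisible by $p^r$. Then $h$ is regular on $X$ outside the closures of its polar cusps. In particular it is integral over $\OO[j]$.

If $r\ge1$, there is a single element $h(*)\in\overline\F_p$ to which $h(x)$ reduces whenever $x$ has supersingular reduction or is a cusp with denominator not divisible by $p^r$.
\end{Lemma}

\begin{proof}
Suppose $h$ has a pole along a component of the special fiber. Choose $n,n'>0$ so that $p^nh^{n'}$ has no pole along any component and is a unit along some component $C'$. Then $C'\ne C$, so $C'$ misses the closures of the polar cusps. By normality $p^nh^{n'}$ is regular on the proper curve $C'$, and hence has no zero there. But it vanishes along $C$, which meets $C'$. This contradiction and normality prove the first assertion. It follows that $h$ is constant on each component other than $C$, and (X1) gives the second assertion.
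\end{proof}

Let $\HH_N$ be the ring of integral modular functions of level $N$ with no pole except at $\infty$. Call $F\in\Q[[q]]$ \emph{admissible at level $N$} if $F+S$ is integral for some $S\in S_2(\Gamma_0(N))$. The admissible series form an $\OO$-module.

\begin{Lemma}\label{dual}
\begin{enumerate}
\item Every $P\in\OO[q^{-1}]$ orthogonal to $S_2(\Gamma_0(N))$ satisfies $h=P+O(q)$ for some $h\in\HH_N$.
\item A series $F\in\Q[[q]]$ is admissible at level $N$ if and only if $\langle\HH_N,F\rangle\subset\OO$.
\item If $f\in M_2(\Gamma_0(N))$ has rational coefficients and $v(e_xf(x))\ge0$ at all cusps, then $f$ is admissible at level $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Serre duality on $X_0(N)$ over $\Q$ gives a modular function $h=P+O(q)$ with no pole except at $\infty$. Let $n\ge0$ be minimal with $p^nh$ integral. If $n>0$, then by Lemma \ref{max} the restriction of $p^nh$ to $C$ is regular away from $\infty$, and its $q$-expansion shows that it vanishes at $\infty$. So it is zero, contradicting minimality.

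(2) Necessity follows from \eqref{res}. Conversely, let $J$ be the module of all $P$ as in (1). The quotient $\OO[q^{-1}]/J$ is free of finite rank, since the cusp forms have an integral basis. By (1), the functional $\langle\cdot,F\rangle$ is $\OO$-valued on $J$. Its restriction to $J$ therefore extends to an $\OO$-valued functional on $\OO[q^{-1}]$, which has the form $\langle\cdot,F'\rangle$ with $F'\in\OO[[q]]$. As $F'-F$ is orthogonal to $J$, it is a cusp form.

(3) By Lemma \ref{max} and (X2), we have $v(h(x))\ge0$ for $h\in\HH_N$ and all cusps $x\ne\infty$. Now apply \eqref{res} and (2).
\end{proof}

If $(p,m)$ is elliptic, then $\Gamma_0(mp)$ has an elliptic point of order $p$ \cite[Proposition 1.43]{Shi}. This point has complex multiplication by $\Q(i)$ for $p=2$ and by $\Q(\sqrt{-3})$ for $p=3$. Since $p$ ramifies in that field, the point and all points isogenous to it have supersingular reduction.

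\section{Congruences between Eisenstein series and cusp forms}\label{S3}

Write $t$, $b$ and $k_r$ for $t_p(m)$, $b_p(m)$ and $k_p(m,r)$. Let $U$ and $V$ be the usual operators at $p$, which send $\sum a_nq^n$ to $\sum a_{pn}q^n$ and $\sum a_nq^{pn}$. Put
\[
E:=E_{2,m},\qquad K:=E-VE.
\]
From $UE=(p+1)E-pVE$ we get $UK=pK$. We also have $a(K)=(p-1)/(p\,i(m))$. On $X_0(mp^r)$ with $r\ge1$, the only nonzero constant term of $K$ is $1-p^{-2}$. It occurs at the cusp $1/m$, which has width $p^r$.

For $s\ge1$, the definition gives $E_{2,mp^s}=V^sE+\theta_1V^{s-1}K$. Therefore
\begin{equation}\label{expand}
E_{2,mp^s}=V^rE+\sum_{n=0}^{r-1}\theta_{s-n}V^nK\qquad(0\le s\le r).
\end{equation}
This identity will reduce our problem to the following result.

\begin{Theorem}\label{cong}
Let $x\in\Q$.
\begin{enumerate}
\item The series $xE$ is admissible at level $m$ if and only if $x\in b\OO$.
\item For $r\ge1$, the series $xK$ is admissible at level $mp^r$ if and only if $xk_r\in\OO$.
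\end{enumerate}
\end{Theorem}

For example, let $p\ge5$ and $r\ge2$. Then $E_2(\tau)-E_2(p\tau)$ is congruent to a cusp form of level $p^r$ modulo $p^{r-2}$, and modulo no higher power of $p$. The proof of the theorem needs three lemmas.

\begin{Lemma}\label{levelm}
The series $bE$ is admissible at level $m$.
\end{Lemma}

\begin{proof}
If $t=1$, put $A:=0$. Otherwise choose a prime $\ell\mid m$ with $t\mid\ell+1$. For $t\in\{3,4\}$ put
\begin{equation}\label{A}
A:=\frac{\ell E_2(\ell\tau)-E_2(\tau)}{\ell-1}\in1+\frac{24}{\ell-1}\,q\Z[[q]].
\end{equation}
For $t=2$, let $A$ be the theta series of a maximal order in the definite quaternion algebra of discriminant $\ell$, which has weight two and level $\ell$ \cite{Gro}. In each case $A\equiv1\pmod t$. For $t>1$ the constant terms of $A$ are $1$ and $-1/\ell$ by the residue theorem, and both are $1$ modulo $t$.

Thus $F:=(E_2-A)/t$ is integral, has constant terms in $\OO$, and has $a(F)=1/t$. The form $(i(m)/t)E-F$ is then modular with constant terms in $\OO$, so it is admissible by Lemma \ref{dual}(3).
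\end{proof}

\begin{Lemma}\label{levelmp}
If $m>1$ or $p\ge5$, then $(b/p)K$ is not admissible at level $mp$.
\end{Lemma}

\begin{proof}
Suppose that $F=(b/p)K+S$ is integral, with $S$ a cusp form. Put $L:=(E_2-VE_2)/24\in\Z[[q]]$. Then
\[
v(a(F))=-2-v(t),\qquad v(a(L))=-1-v(24).
\]
The form $\Delta_p:=\Delta(p\tau)^p/\Delta(\tau)$ has weight $12(p-1)$ and vanishes only at the cusp $\infty$ of $X_0(p)$. Its constant term at $0$ has valuation $-12p$. For any integral $f\in M_2(\Gamma_0(mp))$, Lemma \ref{max} therefore applies to
\[
h:=f^{6(p-1)}/\Delta_p.
\]

Suppose first that $p\ge5$ or $p=t=3$. Then $f:=L-\varepsilon pF$ is modular for some $\varepsilon\in\OO^\times$. So the reduction $\bar h=L^{6(p-1)}\Delta^{1-p^2}\in\F_p((q))$ is integral over $\F_p[j]$.

For $p=3$, use Ramanujan's congruence $\Delta\equiv\sum n\sigma_1(n)q^n\pmod 3$ and the fact that $3\mid\sigma_1(n)$ for $n\equiv2\pmod3$. These give $L\equiv-\Delta$. Then $\bar h=\Delta^4=j^{-4}$, a contradiction.

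For $p\ge5$, we have $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2$, and these two forms have no common zero in characteristic $p$ \cite{SD}. Hence the reductions of $\Delta^{1-p}$ and $E_2^{12}\Delta^{-p-1}$ are coprime polynomials in $j$, and the first is nonconstant. Take a valuation $\nu$ of $\F_p(j,\Delta,E_2)$ above a prime factor of the first, normalized by $\nu(\Delta)=-12$. Then $\nu(E_2)=-(p+1)$. Since $24L\equiv E_2-E_2^p$, we get $\nu(L)=-p(p+1)$. So $\nu(\bar h)=(12-6p)(p^2-1)<0$, again a contradiction.

The remaining cases have $m>1$, so $F$ has constant term zero at the cusp $0$. Choose $\varepsilon$ so that $f:=F-\varepsilon L$ is modular. Since $L(0)=(1-p^{-2})/24$, we find the following valuations.
\[
\begin{array}{c|ccc}
(p,t)&v(\varepsilon)&v(f(0))&v(h(0))\\\hline
(2,4)&0&-5&-6\\
(2,2)&1&-4&0\\
(3,1)&0&-3&0
\end{array}
\]
In each row $f$ is integral. The first row contradicts Lemma \ref{max} directly. In the other two rows $(p,m)$ is elliptic. A weight two form vanishes at every elliptic point, so $h(*)=0$. This contradicts $v(h(0))=0$.
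\end{proof}

\begin{Lemma}\label{depleted}
For $r\ge2$ let $D_r:=\{\langle h,K\rangle:h\in\HH_{mp^r},\ Uh=0\}$.
\begin{enumerate}
\item We have $D_r\subset p^{r-2}\OO$.
\item If $(p,m)$ is elliptic, then $D_r\subset p^{r-1}\OO$.
\item If $(p,m)$ is not elliptic, then $D_2=\OO$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first record that for $r\ge2$,
\begin{equation}\label{UV}
U\HH_{mp^r}\subset\HH_{mp^{r-1}},\qquad V\HH_{mp^{r-1}}\subset\HH_{mp^r}.
\end{equation}
The levels are standard. For the poles, let $x$ be a cusp with denominator $w$. The denominator of $(x+n)/p$ divides $pw$ for all $n\in\Z$, and the denominator of $px$ is $w/\gcd(p,w)$. This gives both inclusions.

(1) Let $Uh=0$. The form $K-(p^2-1)p^{r-2}E_{2,mp^r}$ has $a=0$, so it is modular. Also $\langle h,E_{2,mp^r}\rangle=0$, because $E_{2,mp^r}$ is a series in $q^p$. Thus \eqref{res} gives
\begin{equation}\label{value}
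\langle h,K\rangle=-(p^2-1)p^{r-2}\,h(1/m).
\end{equation}
By Lemma \ref{max}, $h(1/m)$ lies in $\OO$ and reduces to $h(*)$.

(2) We must show that $h(*)=0$. First let $r=2$. The function $h(\tau/p)$ is invariant under $\Gamma':=\Gamma_0(mp)\cap\Gamma^0(p)$, and its trace to $\Gamma_0(mp)$ is $pUh=0$. As $p\le3$, we have $\Gamma'=\Gamma_0(m)\cap\pm\Gamma(p)$. This subgroup is normal of index $p$ in $\Gamma_0(mp)$ and has no elliptic elements. So an elliptic element of $\Gamma_0(mp)$ generates the quotient. Evaluating the trace at its fixed point $\tau_0$ gives $p\,h(\tau_0/p)=0$. The point $\tau_0/p$ has supersingular reduction, so $h(*)=0$.

For $r>2$, Lemma \ref{dual}(1) gives $h'\in\HH_{mp^2}$ with $h-h'=O(q)$. Then $Uh'=O(q)$, so $Uh'=0$ by \eqref{UV}, and hence $h'(*)=0$. Both $h$ and $h'$ are integral over $\OO[j]$, so $h-h'$ has no pole along a component of the special fiber at level $mp^r$. It also has no pole at any cusp with denominator divisible by $p^r$. It is therefore regular on $C$, and it vanishes at $\infty$. So it vanishes on all of $C$, and $h(*)=h'(*)=0$.

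(3) We first find an integral modular function $h_0$ of level $mp^2$ such that $Uh_0=0$, the value $h_0(1/m)$ is a unit, and all poles lie at cusps with denominator divisible by $p^2$. For $p\ge5$ take
\[
h_0:=\frac{\eta(\tau)}{\eta(p^2\tau)}-\Bigl(\frac{12}{p}\Bigr).
\]
The eta quotient has level $p^2$, has its only pole on $X_0(p^2)$ at $\infty$, and vanishes at the cusps with denominator prime to $p$. In $\eta(\tau)=\sum_{n\ge1}(\frac{12}n)q^{n^2/24}$, the terms with $p\mid n$ sum to $(\frac{12}p)\eta(p^2\tau)$. Hence $Uh_0=0$.

For $p=2,3$ we have $t=4,3$ respectively. Let $A$ be as in \eqref{A}, and put
\[
h_0:=\frac{VA-V^2A}{tB},\qquad
B:=\begin{dcases}\eta(4\tau)^8/\eta(2\tau)^4&\text{if }p=2,\\ \eta(9\tau)^6/\eta(3\tau)^2&\text{if }p=3.\end{dcases}
\]
The form $B\in M_2(\Gamma_0(p^2))$ vanishes only at $\infty$ and lies in $q^{p-1}(1+q^p\Z[[q^p]])$. So $h_0$ is integral, has poles only where allowed, and satisfies $Uh_0=0$. At the cusp $1/m$, the constant term of $B$ is $\pm1/(p^4t)$ and that of $VA-V^2A$ is $p^{-2}-p^{-4}$. Thus $h_0(1/m)=\pm(p^2-1)$.

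It remains to remove the poles other than $\infty$. Put $\Delta_N:=\prod_{d\mid N}\Delta(d\tau)^{d\mu(N/d)}$. This form has weight $12\varphi(N)$. Its logarithmic derivative is a positive multiple of $E_{2,N}$, so it vanishes only at the cusp $\infty$ of $X_0(N)$. Hence $u:=\Delta_p^{\varphi(m)}/\Delta_{mp}$ lies in $\HH_{mp}$ and vanishes at every cusp other than $\infty$ with denominator divisible by $p$. At $1/m$ the constant terms of its numerator and denominator both have valuation $-12p\varphi(m)$, so $u(1/m)$ is a unit.

For large $n$, the function $h:=h_0(Vu)^n$ therefore lies in $\HH_{mp^2}$, satisfies $Uh=0$, and takes a unit value at $1/m$. Now apply \eqref{value}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cong}]
Put $I_r:=\langle\HH_{mp^r},K\rangle$. By Lemma \ref{dual}(2), part (2) says that $I_r=k_r\OO$.

Suppose first that $m=1$ and $p\le3$. For $p^{r-1}\le24_p$ the level $p^r$ divides $16$ or $9$, so there are no nonzero cusp forms. As $K\in-24q+24q^2\Z[[q]]$, we get $I_r=24\OO$ in this range. In all other cases, $bK$ is admissible at level $mp$ by Lemma \ref{levelm}, and so $I_1=b^{-1}\OO$ by Lemma \ref{levelmp}.

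For $r\ge2$, write $h=VUh+(h-VUh)$. We have $\langle Vh',K\rangle=\langle h',UK\rangle=p\langle h',K\rangle$ for any $h'$, so \eqref{UV} gives
\[
I_r=pI_{r-1}+D_r.
\]
We now use Lemma \ref{depleted} and induction on $r$. If $(p,m)$ is not elliptic and $b=1$, then $I_2=\OO$, and $I_r=p^{r-2}\OO$ thereafter. If $b>1$, then $pI_{r-1}=p^{r-1}b^{-1}\OO$ contains $p^{r-2}\OO$, and hence $D_r$. If $(p,m)$ is elliptic and $b=1$, then beyond the initial range $pI_{r-1}=p^{r-1}\OO$ contains $D_r$. This proves (2).

For (1), sufficiency is Lemma \ref{levelm}. If $xE$ is admissible at level $m$, its constant term $x$ lies in $\OO$, which settles $m=1$. For $m>1$, the series $xK$ is admissible at level $mp$, and (2) gives $x\in b\OO$.
\end{proof}

\section{Modules for arbitrary finite groups}\label{S4}

Replacing $W$ by $-W$, we work with constant term $c$ in place of $-c$. Call $c$ \emph{$p$-realizable} if there is a family $f_g\in cE_{2,|g|}+S_2(\Gamma_0(|g|))$ each of whose coefficients, as a function of $g$, lies in $R_p(G)$.

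Such a family has bounded denominators. So it yields an $n_pc$-optimal module for some integer $n_p$ prime to $p$. If this holds for every $p$, the $n_p$ generate the unit ideal. Hence \emph{a $c$-optimal module exists if and only if $c$ is $p$-realizable for every $p$}.

We use two facts from character theory \cite[Chapters 9 and 11]{Ser}. First, if $\lambda\in R_p(G)$, then $g\mapsto\lambda(g^n)$ lies in $R_p(G)$. Second, by Brauer's theorem, a rational-valued class function lies in $R_p(G)$ if its restriction to each nilpotent subgroup $H$ lies in $R_p(H)$. A \emph{rational class} consists of the conjugates of the generators of one cyclic subgroup. The space $R(G)\otimes\Q$ consists of the rational-valued functions that are constant on rational classes.

\begin{Lemma}\label{idem}
Let $Y$ be a union of rational classes of elements of order prime to $p$. The indicator function of the set of elements whose prime-to-$p$ part lies in $Y$ belongs to $R_p(G)$.
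\end{Lemma}

\begin{proof}
Write a nilpotent subgroup as $P\times Q$, with $P$ a $p$-group and $p\nmid|Q|$. There the function is inflated from an integer-valued function on $Q$ which is constant on rational classes. Its inner products with the characters of $Q$ lie in $|Q|^{-1}\Z\subset\OO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $c$ is $p$-realizable if and only if (A) and (B) hold at $p$. For fixed $m$, let $Y_r$ be the set of elements of order $mp^s$ with $s\le r$. Put $\Theta_n(g):=\theta_{s-n}$ for $|g|=mp^s$, so that $\Theta_n(g)=\Theta_0(g^{p^n})$.

\emph{Necessity.} Let $(f_g)$ realize $c$, and suppose $G$ has an element of order $mp^r$. Let $\Lambda$ be the $\OO$-lattice of restrictions to $Y_r$ of elements of $R_p(G)$, and let $\phi\colon\Lambda\to\OO$ be linear. Then $\phi$ is a rational linear combination of evaluations at elements of $Y_r$. Apply it to the coefficients of $(f_g)$. By \eqref{expand}, the series
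\begin{equation}\label{test}
c\,\phi(1)V^rE+\sum_{n=0}^{r-1}c\,\phi(\Theta_n)V^nK
\end{equation}
is admissible at level $mp^r$.

For $r=0$ we may take $\phi$ to be an evaluation. Then Theorem \ref{cong}(1) gives (A).

We prove (B) by induction on $r$. Let $1\le n<r$. Composing the function given by (B) for $r-n$ with $g\mapsto g^{p^n}$, we see that $ck_{r-n}\Theta_n\in\Lambda$. By Theorem \ref{cong}(2), $c\,\phi(\Theta_n)K$ is admissible at level $mp^{r-n}$. So its image under $V^n$ is admissible at level $mp^r$. The first term of \eqref{test} is admissible by (A). Therefore the remaining term $c\,\phi(\Theta_0)K$ is admissible at level $mp^r$, and Theorem \ref{cong}(2) gives $\phi(ck_r\Theta_0)\in\OO$. As $\phi$ was arbitrary, $ck_r\Theta_0\in\Lambda$. This is (B).

\emph{Sufficiency.} By Lemma \ref{idem} we may treat each $m$ separately. Let $r$ be maximal such that $G$ has an element of order $mp^r$. We need a family with coefficients in $R_p(G)$ which has the required form on $Y_r$.

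By Theorem \ref{cong}, there is $E^*\in E+S_2(\Gamma_0(m))$ with $bE^*$ integral. For $1\le n\le r$ there is also an integral series
\[
F_n\in k_n^{-1}K+S_2(\Gamma_0(mp^n)).
\]
We may take $F_1=k_1^{-1}(E^*-VE^*)$. Indeed $k_1^{-1}=b$ unless $m=1$ and $p\le3$, and in that case $E^*=E_2$ and $k_1=24_p$.

Let $\lambda_n$ be the function given by (B) for the order $mp^n$, and put
\begin{equation}\label{y}
y_g:=\lambda_1(g)F_1+\sum_{n=2}^{r}\Bigl(\lambda_n(g)-\frac{k_n}{k_{n-1}}\lambda_{n-1}(g)\Bigr)F_n.
\end{equation}
Its coefficients lie in $R_p(G)$, since $k_n/k_{n-1}\in\{1,p\}$. Let $|g|=mp^s$. The terms with $n>\max(s,1)$ vanish, so for $s=0$ we have $y_g=c(E^*-VE^*)$. For $s\ge1$ the coefficient of $K$ telescopes to $\lambda_s(g)/k_s=c\theta_s$, and so
\[
y_g\in c\theta_sK+S_2(\Gamma_0(mp^s)).
\]

Now define
\begin{equation}\label{f}
f_g:=cV^rE^*+\sum_{n=0}^{r-1}V^ny_{g^{p^n}},
\end{equation}
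where the sum is empty if $r=0$. By (A), the coefficients lie in $R_p(G)$. For $|g|=mp^s$, the first term and the terms with $n\ge s$ add up to $cV^sE^*$. A term with $n<s$ equals $c\theta_{s-n}V^nK$ plus a cusp form of level $mp^s$. By \eqref{expand}, we conclude that $f_g\in cE_{2,mp^s}+S_2(\Gamma_0(mp^s))$.
\end{proof}

\section{Multiplier systems}\label{S5}

Let $\beta\ne0$ have order $d$, where $d\mid\gcd(N,24)$. The kernel of $\rho:=\rho_{N,\beta}$ is $\Gamma_0(Nd)$, which has index $d$ in $\Gamma_0(N)$. The projection from $M_2(\Gamma_0(Nd))$ to the forms with multiplier $\rho$ is
\[
\pi f:=\frac1d\sum_{\gamma\in\Gamma_0(Nd)\backslash\Gamma_0(N)}\rho(\gamma)^{-1}f|_2\gamma.
\]

\begin{Lemma}\label{proj}
The projection $\pi$ preserves rationality of coefficients. If $p\nmid d$, it also preserves integrality.
\end{Lemma}

\begin{proof}
Let $f$ have rational coefficients. The Galois automorphism raising roots of unity to the $n$th power sends $f|_2\gamma$ to $f|_2\gamma'$. Here $\gamma'$ is obtained from $\gamma$, modulo $Nd$, by multiplying the upper right entry by $n$ and the lower left entry by $n^{-1}$ \cite[Theorem 6.6 and Proposition 6.9]{Shi}. As $n^2\equiv1\pmod d$, we have $\rho(\gamma')=\rho(\gamma)^n$. So $\pi f$ is Galois invariant.

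Now let $f$ be integral and $p\nmid d$. By (X1) and (X2) at level $Nd$, each cusp $\gamma\infty$ reduces to a point lying on $C$ and on no other component. The function $f^6/(j\Delta)$ is regular at that point, by normality. Its expansion at $\gamma\infty$ thus has $p$-integral coefficients, and hence so does $f|_2\gamma$.
\end{proof}

Extend $\pi$ to quasimodular forms by $\pi E_2:=0$, and put $E_N^\beta:=d\,\pi E_{2,Nd}$. This is a modular form with multiplier $\rho_{N,\beta}$ and rational coefficients. Its constant term is $1$ at $\infty$ and $0$ at the other cusps of $X_0(N)$. Since $\alpha$ is constant on rational classes, clearing denominators shows that $c(G,\alpha)$ exists.

\begin{proof}[Proof of Theorem \ref{twisted}]
As in Section \ref{S4}, we may work one prime at a time. The set of $g$ with $\alpha(g)=0$ is a union of rational classes and is closed under powers. The necessity argument therefore applies with $Y_r$ replaced by its intersection with this set. This gives $c_p\mid c(G,\alpha)$.

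Let $p\ge5$ and $c=c_p$. Suppose $|g|=mp^s$, and let $\beta$ be the value of $\alpha$ on the prime-to-$p$ part of $g$. Then $\beta=p^s\alpha(g)$. Since $p^2\equiv1\pmod{24}$, we get $\alpha(g)=p^s\beta$. So the multiplier of $g$ is the restriction of $\rho_{m,\beta}$. By Lemma \ref{idem} we may treat each pair $(m,\beta)$ separately. For $\beta=0$, the construction of Section \ref{S4} applies unchanged. We show that for $\beta\ne0$ no further condition is needed.

Write $E^\beta:=E_m^\beta$. The operator $V$ carries forms with multiplier $\rho_{m,p\beta}$ to forms with multiplier $\rho_{m,\beta}$, at $p$ times the level. Put $K^\beta:=E^\beta-VE^{p\beta}$. Choose integers $x,z$ with $pz-mx=1$. Then
\[
\begin{pmatrix}p&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\m&1\end{pmatrix}
=\begin{pmatrix}p&x\\m&z\end{pmatrix}\begin{pmatrix}1&-x\\0&p\end{pmatrix}.
\]
So the constant terms of $E^\beta$ and $VE^{p\beta}$ at $1/m$ are $e^{2\pi i\beta}$ and $p^{-2}e^{2\pi i\beta}$. Hence the only nonzero constant term of $K^\beta$ on $X_0(mp)$ is $(1-p^{-2})e^{2\pi i\beta}$, at $1/m$. It follows that for $s\ge1$ the form
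\begin{equation}\label{twE}
V^{s-1}\bigl(VE^{p^s\beta}+\theta_1K^{p^{s-1}\beta}\bigr)
\end{equation}
has multiplier $\rho_{m,\beta}$ on $\Gamma_0(mp^s)$, with constant term $1$ at $\infty$ and $0$ elsewhere.

Let $d$ be the order of $\beta$. Lemma \ref{dual}(3) shows that $E^\beta$ is admissible at level $md$. For $n\ge2$ it shows that $p^{2-n}K^\beta$ is admissible at level $mdp^n$, because the cusps above $1/m$ have width divisible by $p^n$. Now apply Lemma \ref{proj}. We obtain integral forms $E^{\beta*}$ and $F_n^\beta$ with multiplier $\rho_{m,\beta}$, on $\Gamma_0(m)$ and $\Gamma_0(mp^n)$, which differ from $E^\beta$ and $p^{2-n}K^\beta$ by cusp forms. Put $F_1^\beta:=E^{\beta*}-VE^{(p\beta)*}$. Then $F_n^\beta$ differs from $k_p(1,n)^{-1}K^\beta$ by a cusp form for all $n\ge1$.

Take the functions $\lambda_n$ given by (B) for $m=1$, and compose them with the power map sending $g$ to its $p$-part. Define $y_g^\beta$ by \eqref{y}, using these functions, the numbers $k_p(1,n)$ and the forms $F_n^\beta$. Put
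\[
f_g:=cV^rE^{(p^r\beta)*}+\sum_{n=0}^{r-1}V^ny^{p^n\beta}_{g^{p^n}}.
\]
The coefficients lie in $R_p(G)$. The telescoping that followed \eqref{f} shows that, up to a cusp form of the right level and multiplier, $f_g$ is $cE^\beta$ if $s=0$ and is $c$ times \eqref{twE} if $s\ge1$.
\end{proof}

\section{Cyclic groups and Mathieu groups}\label{S6}

\begin{proof}[Proof of Theorem \ref{cyclic}]
For $m'\mid m$, the definitions give $b_p(m')\le b_p(m)$ and $k_p(m',2)\ge k_p(m,2)$. In particular, (A) says that $b_p(m)\mid c$.

Let $P$ be the subgroup of order $p^r$. Elements of $R_p(P)$ inflate to $\Z/N\Z$. Conversely, if $\lambda\in R_p(\Z/N\Z)$ and $x$ has order prime to $p$, then $u\mapsto\lambda(x+u)$ lies in $R_p(P)$. So (B) may be tested on $P$.

The ring $R(P)$ is spanned by permutation characters. Hence $R_p(P)$ consists of the functions which take a value $a_s\in\OO$ on the elements of order $p^s$, subject to $a_s\equiv a_{s+1}\pmod{p^{r-s}}$. Note that $\theta_0-\theta_1=p^2/(p^2-1)$ and that $\theta_1$ is a unit. Given (A), condition (B) for the order $m'p^n$ thus says that
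\[
c\,k_p(m',n)\in p^{r-2}\OO\quad\text{if }n=1,\qquad c\,k_p(m',n)\in p^{r-1}\OO\quad\text{if }n\ge2.
\]
For $r\le1$ this adds nothing to (A). For $r\ge2$, the ratios $k_p(m',n+1)/k_p(m',n)$ lie in $\{1,p\}$, so the strongest condition is the one with $n=2$ and $m'=m$. It implies (A), because $\max(1,p^{r-1}/k_p(m,2))\ge b_p(m)$.
\end{proof}

For instance, $c(\Z/10\Z)=3$, $c(\Z/12\Z)=2$ and $c(\Z/125\Z)=25$.

\begin{proof}[Proof of Corollary \ref{mathieu}]
Both groups have elements of order $7$, on which $\alpha_M$ vanishes, and $b_2(7)=2$. So $c(M_{23})$ and $c(M_{24},\alpha_M)$ are even. By \cite{Ben} they divide $2$.

For $c(M_{24})$ we use the class data in \cite{ATLAS}. The element orders are $1,\dots,8$, $10$, $11$, $12$, $14$, $15$, $21$ and $23$. Over these, $b_p(m)=1$ for $p\ge5$, and the largest values for $p=2,3$ are $b_2(21)=8$ and $b_3(10)=3$. So (A) says that $24\mid c$.

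Let $\Theta^{(m)}$ equal $\theta_s$ on elements of order $mp^s$, and $0$ elsewhere. Take first $p=2$ and $m=1$. Here $k_2(1,r)=8$ for $r\le3$, so by Lemma \ref{idem} condition (B) says that $8c\,\Theta^{(1)}\in R_2(M_{24})$. The classes $2A$ and $2B$ have sizes $11385$ and $31878$. The inner product of $\Theta^{(1)}$ with a character $\chi$ is therefore
\[
\frac{\chi(1)-3795\,\chi(2A)-10626\,\chi(2B)}{|M_{24}|}.
\]
Restriction to a four-group in $M_{23}$ gives $\chi(2A)\equiv\chi(1)\pmod4$, and also $\chi(2B)\equiv\chi(1)\pmod2$. So the numerator is always divisible by $4$. For the trivial character it equals $-4\cdot3605$. Since $|M_{24}|_2=2^{10}$, the condition is $32\mid c$.

It remains to check that $c=96$ satisfies (B) for all other pairs $(p,m)$. Put $x:=96\,k_p(m,r)\in\OO$. By Brauer's theorem, $x\Theta^{(m)}\in R_p(M_{24})$ provided that $x\Theta^{(1)}|_P\in R_p(P)$ for each Sylow $p$-subgroup $P$ of the centralizer of an element of order $m$. This holds if $x\in|P|\OO$. When $P$ has exponent $p$ it already holds if $p^2x\in|P|\OO$, because $\theta_0-\theta_1\in p^2\OO$.

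For odd $p$, the group $P$ has order at most $p$, except when $p=3$ and $m=1$. In that case it has order $27$ and exponent $3$, and $3\mid x$. For $p=2$ and $m>1$, we have $m\in\{3,5,7\}$, $|P|\le8$ and $16\mid x$. So (B) holds throughout, and $c(M_{24})=96$.
\end{proof}

\end{document}
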